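\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\Id{\text{\rm Id}}

\begin{document}

\title[Shadowing implies structural stability]{Shadowing implies structural stability for linear dynamics on $l^p$, $c_0$ and $L^p$ with $p\ge 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be one of the spaces $l^p$ ($1\le p<\infty$), $c_0$ or $L^p[0,1]$ ($2\le p<\infty$). We prove that every invertible operator $T$ on $X$ with the shadowing property is strongly structurally stable: each small bounded Lipschitz perturbation of $T$ is conjugate to $T$ by a homeomorphism close to the identity. For these spaces, this settles the question of whether shadowing implies strong structural stability. No invariant splitting is assumed, and the associated difference equation need not have a linear Green operator. The proof goes through a linearization theorem for nonautonomous dynamics on separable Banach spaces. As applications, we obtain a Grobman--Hartman theorem in which hyperbolicity is replaced by shadowing, as well as structurally stable operators which are not pseudo-hyperbolic.
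\end{abstract}

\maketitle

\section{Introduction}

There are two classical ways to say that a dynamical system tolerates small errors. The \emph{shadowing property} asks that each approximate trajectory stay close to a true one. \emph{Structural stability} asks that the whole phase portrait of a perturbed system be a homeomorphic copy of the original one. For diffeomorphisms of closed manifolds, structural stability is equivalent to Lipschitz shadowing~\cite{PT}. For invertible matrices, both properties amount to hyperbolicity. For operators on infinite dimensional spaces neither of them implies hyperbolicity~\cite{BCDMP,BM1}, and it is a basic open question whether shadowing implies strong structural stability (see~\cite[Question 1.1]{MNST}).

Our aim is to answer this question for all invertible operators on $l^p$ ($1\le p<\infty$), on $c_0$ and on $L^p[0,1]$ ($2\le p<\infty$). We show in Theorem~\ref{main} that if such an operator $T$ has the shadowing property, then
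\[
x_{n+1}=Tx_n+f_n(x_n),\quad n\in\Z,
\]
is topologically conjugate to its linear part whenever the maps $f_n$ are uniformly bounded and have uniformly small Lipschitz constants. The distance from the conjugacy to the identity is at most a constant multiple of $\sup_n\lVert f_n\rVert_{\sup}$, and the conjugacy is independent of time if the perturbation is. Except in the case of $l^1$, the same holds on every closed subspace of these spaces.

Shadowing says that the equation $u_{n+1}-Tu_n=v_n$ has a bounded solution for each bounded $v$. The usual construction of a conjugacy needs this solution to depend on $v$ in a Lipschitz way, so that the contraction principle applies. In general one only has a continuous choice. Successive approximations then still produce trajectories of the perturbed system, but not a bijection. We restore bijectivity by introducing coordinates on $X$ in which every point carries a sequence of approximations to itself. In these coordinates the method of successive approximations is a triangular, hence invertible, change of variables.

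\subsection{Relations with previous results}
Backes and Dragi\v cevi\'c~\cite{BD} obtained shadowing for Lipschitz perturbations of an exponential trichotomy by means of a linear Green operator. They deduced a nonautonomous Grobman--Hartman theorem in the case of a dichotomy, where the shadowing trajectory is unique. Bernardes and Messaoudi~\cite{BM2} proved that generalized hyperbolic operators are strongly structurally stable, and Bayart~\cite{Ba} showed that this property is equivalent to shadowing for weighted shifts on $l^p$ and $c_0$. The results closest to ours are the following.
\begin{itemize}
\item Messaoudi, Tofanin Neto, Saavedra and Tsokanos~\cite{MNST} proved that strong structural stability implies shadowing. They obtained the converse when $\Ker(\lambda-T)$ is complemented for all $\lvert\lambda\rvert=1$, which covers Hilbert spaces and $l^1$. They also showed that on $l^p$, $1<p<\infty$, $p\ne2$, there are operators with shadowing for which this hypothesis fails (see also~\cite{Pi}).
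\item Dragi\v cevi\'c and Pituk~\cite{DP2} proved that on every Banach space shadowing is equivalent to topological stability. This gives a continuous semiconjugacy, which is not claimed to be injective or surjective.
\end{itemize}
On the spaces listed above, we remove the hypothesis of the first result and replace the semiconjugacy of the second by a conjugacy. We do not settle the question on an arbitrary Banach space. For instance, on $C[0,1]$ and on $L^p[0,1]$ with $p<2$ our new argument applies only to operators satisfying condition~\eqref{H} below.

Several ingredients are borrowed. Adjoining a convergent sequence to a point in order to make a construction triangular is an idea from Toru\'nczyk's work on absolute retracts~\cite{To}. Coordinates given by norms of tails go back to Kadec, and the deletion of a point to Klee and Bessaga (see~\cite{BP}). The followers of Subsection~\ref{sec:fol} are discrete play operators from the theory of hysteresis~\cite{KrP}. Proposition~\ref{lift} is close in spirit to the description of Lipschitz-free spaces of quasiarcs in~\cite{FG}, although our liftings are not allowed to depend on the future of the path.

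\section{Preliminaries}
All Banach spaces are real unless stated otherwise. A complex space is treated by forgetting its complex structure. We write $\N=\{1,2,\dots\}$, and infinite products carry the product topology.

\subsection{Shadowing and structural stability}
Let $X$ be a Banach space and let $(A_n)_{n\in\Z}$ be a bounded sequence of operators on $X$. For $x\in X^\Z$, set
\[
(Lx)_n=x_{n+1}-A_nx_n,\quad n\in\Z.
\]
We denote by $l^\infty(X)$ the space of bounded sequences in $X^\Z$. For a single operator $T$, we take $A_n=T$.

An invertible operator $T$ has the \emph{shadowing property} if for each $\varepsilon>0$ there is $\delta>0$ such that every $x\in X^\Z$ with $\sup_n\lVert(Lx)_n\rVert\le\delta$ lies at uniform distance at most $\varepsilon$ from an orbit of $T$. This is equivalent to $L(l^\infty(X))=l^\infty(X)$, see~\cite[Proposition 4.2]{DP2}. We say that $T$ is \emph{strongly structurally stable} if for each $\varepsilon>0$ there is $\delta>0$ with the following property: whenever $f\colon X\to X$ satisfies $\lVert f\rVert_{\sup}\le\delta$ and $\Lip(f)\le\delta$, there is a homeomorphism $h$ of $X$ with $h\circ(T+f)=T\circ h$ and $\lVert h-\Id\rVert_{\sup}\le\varepsilon$.

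For $E=X$, the next lemma is contained in~\cite{DP2}.

\begin{lemma}\label{green}
Let $E\subset X$ be a closed subspace such that $L(l^\infty(E))=l^\infty(X)$. There are $\alpha,M>0$ such that for all $m\in\Z$ and $v\in X$ there is $u\in E^\Z$ with
\[
(Lu)_n=\delta_{nm}v\quad\text{and}\quad\lVert u_n\rVert\le Me^{-\alpha\lvert n-m\rvert}\lVert v\rVert,\quad n\in\Z.
\]
\end{lemma}

\begin{proof}
Conjugating $L\colon l^\infty(E)\to l^\infty(X)$ by the weight $e^{\alpha\lvert n-m\rvert}$ changes it by an operator of norm at most $e^\alpha-1$. All operators close enough to a surjection are surjective, with a common bound in the open mapping theorem. Take $\alpha$ small and apply this to the sequence $(\delta_{nm}v)_n$.
\end{proof}

\subsection{Spaces of sequences}
Throughout the paper, $B$ is one of the spaces $l^p$, $1<p<\infty$, or $c_0$. For a Banach space $V$, let $V_B$ be the space of sequences $(v_j)_{j\in\N}$ in $V$ with $(\lVert v_j\rVert)_j\in B$, and define $l^1(V)$ in the same way. The \emph{$J$-th tail} of an element of these spaces is the norm of $(v_j)_{j>J}$.

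For an arbitrary sequence $z=(z_j)_{j\ge0}$ in $V$, set
\[
\osc_Jz=\sup_{j\ge J}\lVert z_j-z_J\rVert\quad\text{and}\quad z^{[J]}=(z_{\min\{j,J\}})_{j\ge0}.
\]
Let $W(V)$ be the space of convergent sequences with $z_0=0$, with the supremum norm. Here the $J$-th tail of $z$ means $\osc_Jz$. We will repeatedly use the following elementary \emph{tail criterion}. A coordinatewise convergent sequence of elements of $V_B$, $l^1(V)$ or $W(V)$ converges in that space if and only if the $J$-th tails of its terms tend to $0$ uniformly as $J\to\infty$.

\subsection{Tools from infinite dimensional topology}
We need three known theorems.
\begin{enumerate}
\item[(T1)] (Bartle--Graves, see~\cite[Proposition 7.2]{Mi}.) Let $Q\colon Z\to X$ be a bounded operator between Banach spaces such that each $v\in X$ has a preimage of norm at most $M\lVert v\rVert$. Then $Q$ has a continuous right inverse $\sigma$ with $\lVert\sigma(v)\rVert\le2M\lVert v\rVert$.
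\item[(T2)] (Kadec~\cite{Ka}.) All separable infinite dimensional Banach spaces are homeomorphic.
\item[(T3)] (Azagra~\cite{Az}.) If an infinite dimensional Banach space $V$ has an equivalent $C^1$ norm, then there is a $C^1$ diffeomorphism $V\setminus\{0\}\to V$ which is the identity outside the open unit ball.
\end{enumerate}
The hypothesis of (T3) holds for $V=B$, see~\cite[Chapter V]{DGZ}.

\subsection{Followers}\label{sec:fol}
Let $(z_j)_{j\ge J}$ be a sequence in a Banach space and let $r>0$. A sequence $(c_j)_{j\ge J}$ is an \emph{$r$-follower} of $(z_j)$ if $\lVert z_J-c_J\rVert\le r$ and, for $j>J$,
\[
c_j=c_{j-1}+\frac{p_j}{r+p_j}(z_j-c_{j-1}),\quad\text{where }p_j=(\lVert z_j-c_{j-1}\rVert-r)_+.
\]
Thus $\lVert z_j-c_j\rVert\le r$ and $\lVert c_j-c_{j-1}\rVert=p_j$. We call $p_j$ the \emph{steps} of the follower.

\begin{lemma}\label{fol}
We have $\osc_Jz\le2r+\sum_{j>J}p_j$. Moreover, if all $z_j$, $j\ge J$, lie in a closed ball of radius $\rho\le r/4$, then $\sum_{j>J}p_j\le4\rho$.
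\end{lemma}

\begin{proof}
The first assertion is the triangle inequality. For the second, let $d_j$ be the distance from $c_j$ to the center of the ball. If $p_j>0$, then $d_{j-1}\ge r+p_j-\rho$ and $d_j\ge r-\rho$. By convexity of the norm,
\[
d_{j-1}-d_j\ge\frac{p_j}{r+p_j}(d_{j-1}-\rho)\ge\frac{p_j}{2}.
\]
If $p_j=0$, then $d_j=d_{j-1}$. Since $d_J\le r+\rho$, summation gives the result.
\end{proof}

\section{Lifting of sequences}
A continuous right inverse of a surjection may greatly enlarge small oscillations. We show that this can be avoided if the lifting is allowed to remember the past.

\begin{proposition}\label{lift}
There is an absolute constant $C$ with the following property. Let $Q\colon Z\to X$ be a bounded operator with a continuous right inverse $\sigma$ such that $\lVert\sigma(v)\rVert\le M\lVert v\rVert$. Then there are continuous maps $\Phi_j\colon X^{j+1}\to Z$, $j\ge0$, such that for every sequence $\zeta=(\zeta_j)_{j\ge0}$ in the closed unit ball of $X$, the sequence $\xi_j=\Phi_j(\zeta_0,\dots,\zeta_j)$ satisfies
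\[
Q\xi_j=\zeta_j,\quad\lVert\xi_j\rVert\le CM\quad\text{and}\quad\osc_J\xi\le CM(\osc_J\zeta+20^{-J})
\]
for all $j,J\ge0$.
\end{proposition}

\begin{proof}
We use on $Z$ the norm $\nu(u)=\max\{\lVert Qu\rVert,\lVert u\rVert/(3M)\}$. Note that $\nu(\sigma(v))=\lVert v\rVert$.

We first describe an elementary operation of radius $r>0$. Its input is a pair $D,v\in Z$ with $\nu(D)\le r$. Set
\begin{gather*}
p=(\lVert Q(D+v)\rVert-r)_+,\qquad v'=\frac{p}{r+p}(D+v),\qquad U=D+v-v',\\
q=(\nu(U)-r)_+,\qquad k=\frac{3q}{2r+3q}\bigl(U-\sigma(QU)\bigr),\qquad D'=U-k.
\end{gather*}
The output $(D',v',k)$ depends continuously on the input, and we claim that
\begin{equation}\label{step}
\begin{gathered}
D+v=D'+v'+k,\qquad Qk=0,\qquad\nu(D')\le r,\\
\nu(k)\le2\bigl(\nu(v)-\nu(v')\bigr).
\end{gathered}
\end{equation}
The two equalities are clear, and $\lVert QU\rVert\le r$. If $q=0$, then $k=0$ and $\nu(D')\le r$. If $q>0$, then $\lVert U\rVert=3M(r+q)$ and $\lVert\sigma(QU)\rVert\le Mr$, which gives $\lVert D'\rVert\le3Mr$ and $\lVert k\rVert\le6Mq$. In both cases $\nu(D')\le r$ and $\nu(k)\le2q$. It remains to see that $\nu(v')+q\le\nu(v)$. This is immediate if $p=0$. If $p>0$, then $\lVert QU\rVert=r$, and hence $\nu(v')+r+q=\nu(v')+\nu(U)=\nu(D+v)\le r+\nu(v)$. This proves~\eqref{step}. In particular $\nu(v')\le\nu(v)$. We also note that
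\begin{equation}\label{small}
\nu(v')\le2p\quad\text{if }\nu(v)\le r.
\end{equation}

Let $r_i=2\cdot20^{-i}$ for $i\ge0$, so that $\sum_{l>i}r_l=r_i/19$. Set $\zeta_{-1}=0$ and $D_i^j=0$ for $i>j\ge-1$. At stage $j\ge0$ put $v_{j+1}^j=\sigma(\zeta_j-\zeta_{j-1})$. Then, for $i=j,j-1,\dots,0$, apply the operation of radius $r_i$ to $(D_i^{j-1},v_{i+1}^j)$ and call its output $(D_i^j,v_i^j,k_i^j)$. Define
\[
\xi_j=\sum_{i\ge0}D_i^j\quad\text{and}\quad\Xi_i^j=\sum_{l<i}D_l^j.
\]
Then $\xi_j$ is a continuous function of $\zeta_0,\dots,\zeta_j$, and $\nu(\xi_j)\le3$.

Assume inductively that $Q\xi_{j-1}=\zeta_{j-1}$. Summing~\eqref{step} over the levels above $i$, we get
\begin{equation}\label{link}
Q(D_i^{j-1}+v_{i+1}^j)=\Bigl(\zeta_j-\sum_{l>i}QD_l^j\Bigr)-Q\Xi_i^{j-1},\quad0\le i\le j.
\end{equation}
For $i=0$ the right-hand side has norm at most $1+r_0/19<r_0$. Hence $v_0^j=0$ and $Q\xi_j=\zeta_j$. Summing~\eqref{step} over the levels below $i$ now gives
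\begin{equation}\label{coarse}
Q(\Xi_i^j-\Xi_i^{j-1})=Qv_i^j\quad\text{and}\quad\nu(\Xi_i^j-\Xi_i^{j-1})\le3\nu(v_i^j).
\end{equation}

Fix $J$ and let $\rho=\osc_J\zeta$. If $\rho>r_0/8$, the required estimate follows from $\nu(\xi_j)\le3$. Otherwise, let $i\le J$ be the largest index with $\rho\le r_i/8$, so that $r_i\le\max\{160\rho,r_J\}$. By~\eqref{link} and~\eqref{coarse}, the sequence $(Q\Xi_i^j)_{j\ge J}$ is an $r_i$-follower of $\zeta_j-\sum_{l>i}QD_l^j$. The latter sequence stays within $r_i/8+r_i/19\le r_i/4$ of $\zeta_J$. By Lemma~\ref{fol}, the steps of the follower have sum at most $r_i$. For $j>J$ we have $\nu(v_{i+1}^j)\le2\rho\le r_i$, so~\eqref{small} and~\eqref{coarse} yield $\nu(\Xi_i^j-\Xi_i^J)\le6r_i$. Since $\nu(\xi_j-\Xi_i^j)\le2r_i$, we conclude that $\osc_J\xi\le30Mr_i$. Thus $C=4800$ works.
\end{proof}

\section{Coordinates on $l^p$ and $c_0$}
The following result stores a convergent sequence in a point of $B$. Changing the sequence moves the point only slightly, and changing its distant terms moves the point by a small multiple of their oscillation.

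\begin{proposition}\label{chart}
Let $Y$ be isomorphic to $B$, let $E$ be a separable infinite dimensional Banach space and let $\eta>0$. There exist a metrizable space $\cA$, a homeomorphism $\Lambda\colon\cA\times W(E)\to Y$ and functions $\varepsilon_J\colon\cA\to[0,\infty)$, tending to $0$ uniformly on compact sets as $J\to\infty$, such that
\begin{gather}
\lVert\Lambda(a,z)-\Lambda(a,z')\rVert\le\eta,\label{P1}\\
\lVert\Lambda(a,z)-\Lambda(a,z^{[J]})\rVert\le\eta\osc_Jz+\varepsilon_J(a)\label{P2}
\end{gather}
for all $a\in\cA$, $z,z'\in W(E)$ and $J\ge0$.
\end{proposition}

We prepare the proof with four lemmas. In this section $V=B$, and $\Sigma$ is the unit sphere of $V$. Note that $V_B$ is isometric to $V$. We denote by $l^1_+$ the set of sequences in $l^1$ all of whose terms are strictly positive.

\begin{lemma}\label{delete}
For each $\varepsilon>0$ there is a homeomorphism $D_\varepsilon\colon(0,\infty)\times\Sigma\to V$ such that $\bigl\lvert\lVert D_\varepsilon(s,\theta)\rVert-s\bigr\rvert\le\varepsilon$ and
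\[
\lVert D_\varepsilon(s,\theta)-D_\varepsilon(s',\theta)\rVert\le\lvert s-s'\rvert+\varepsilon\lvert\log s-\log s'\rvert.
\]
\end{lemma}

\begin{proof}
Let $\Delta\colon V\setminus\{0\}\to V$ be given by (T3). It maps the punctured open unit ball onto the open unit ball. Put $s(t,\theta)=t$ for $t\ge1$ and
\[
s(t,\theta)=\exp\Bigl(-\int_t^1\bigl(\lVert\Delta'(\tau\theta)\rVert+\tau^{-1}\bigr)\,d\tau\Bigr)\quad\text{for }0<t\le1.
\]
Then $(t,\theta)\mapsto(s(t,\theta),\theta)$ is a homeomorphism of $(0,\infty)\times\Sigma$. Define $D_1(s(t,\theta),\theta)=\Delta(t\theta)$. The derivative of $D_1$ in $s$ has norm at most $1/s$ for $s<1$, and $D_1(s,\theta)=s\theta$ for $s\ge1$. Take $D_\varepsilon(s,\theta)=\varepsilon D_1(s/\varepsilon,\theta)$.
\end{proof}

\begin{lemma}\label{local}
Let $(\eta_i)_{i\in I}$ be a countable family of positive numbers. There exist a metrizable space $\cA_0$ and a homeomorphism $H\colon\cA_0\times V^I\to Y$ such that
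\[
\lVert H(a,G)-H(a,G')\rVert\le\sum_{i\in I}\eta_i\min\{1,\lVert G_i-G_i'\rVert\}.
\]
\end{lemma}

\begin{proof}
Since the $\eta_i$ are arbitrary, we may assume that $Y=(V\oplus V)_B$, with the sum norm on $V\oplus V$. For $k\in\N$, the formula
\[
y_k(m,\theta,g)=\Bigl(D_{2^{-k}}\Bigl(\frac{m}{1+\lVert g\rVert},\theta\Bigr),\frac{mg}{1+\lVert g\rVert}\Bigr)
\]
defines a homeomorphism $(0,\infty)\times\Sigma\times V\to V\oplus V$. By Lemma~\ref{delete}, the norm of $y_k(m,\theta,g)$ differs from $m$ by at most $2^{-k}$, and
\begin{equation}\label{block}
\lVert y_k(m,\theta,g)-y_k(m,\theta,g')\rVert\le3(m+2^{-k})\min\{1,\lVert g-g'\rVert\}.
\end{equation}
Let $P\subset B$ be the set of sequences with strictly positive terms. By the tail criterion, the maps $y_k$ together define a homeomorphism $y\colon P\times\Sigma^\N\times V^\N\to Y$.

Partition $\N$ into infinite sets $N_i$, $i\in I$. For each $i$, the open sets
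\[
\{m\in P:3\lVert(m_l+2^{-l})_{l\ge k}\rVert_B<\eta_i\},\quad k\in N_i,
\]
cover $P$. Let $(\chi_k)_{k\in N_i}$ be a locally finite partition of unity with $\chi_k$ supported in the $k$-th set. Let $\cA_0$ consist of all $(m,\theta,g)$ such that $\sum_{k\in N_i}\chi_k(m)g_k=0$ for every $i$, and put
\[
H((m,\theta,g),G)=y(m,\theta,\tilde g),\quad\text{where }\tilde g_k=g_k+\chi_k(m)G_i\text{ for }k\in N_i.
\]
We can recover $G_i$ as $\sum_{k\in N_i}\chi_k(m)\tilde g_k/\sum_{k\in N_i}\chi_k(m)^2$, so $H$ is a homeomorphism. A change of $G_i$ affects only the coordinates $k\in N_i$ with $\chi_k(m)\ne0$. The estimate therefore follows from~\eqref{block} and the choice of the cover.
\end{proof}

\begin{lemma}\label{tails}
There is a homeomorphism $\Gamma\colon l^1_+\times\Sigma^\N\to V$ such that, whenever $t_j=t_j'$ for $j\le J$,
\[
\lVert\Gamma(t,\theta)-\Gamma(t',\theta)\rVert\le2\sum_{j>J}(t_j+t_j')+2^{2-J}.
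\]
\end{lemma}

\begin{proof}
By Lemma~\ref{delete} and the tail criterion, $(t,\theta)\mapsto(D_{2^{-j}}(t_j,\theta_j))_j$ is a homeomorphism onto $l^1(V)$. For $v\in l^1(V)$ write $a_n=\sum_{j\ge n}\lVert v_j\rVert$. It suffices to find a homeomorphism $\Gamma_0\colon l^1(V)\to V_B$ with
\begin{equation}\label{trunc}
\lVert\Gamma_0(v)-\Gamma_0(v_1,\dots,v_J,0,0,\dots)\rVert\le2a_{J+1}.
\end{equation}
We will take $\Gamma_0(v)_n=g_nv_n/\lVert v_n\rVert$, where $g_n\ge0$ depends continuously on $v$ and vanishes exactly when $v_n=0$. In that case we set $\Gamma_0(v)_n=0$.

Suppose that $B=l^p$. Let $\psi(t)=\min\{t,1\}$, $\varphi(a)=\int_0^a\psi^p$ and
\[
g_n=\bigl(\varphi(a_n)-\varphi(a_{n+1})\bigr)^{1/p}.
\]
Then $\sum_{j\ge n}g_j^p=\varphi(a_n)$, and $\varphi$ is a homeomorphism of $[0,\infty)$. Hence $\Gamma_0$ is bijective, and it is a homeomorphism by the tail criterion. Let $a=a_{J+1}$ and $I_n=[a_{n+1}-a,a_n-a]$ for $n\le J$. Then $g_n$ is the norm of $\psi(a+\cdot)$ in $L^p(I_n)$, while the corresponding number for the truncated sequence is the norm of $\psi$ in $L^p(I_n)$. The $p$-th power of the left-hand side of~\eqref{trunc} is thus at most
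\[
\int_0^\infty\lvert\psi(a+t)-\psi(t)\rvert^p\,dt+\varphi(a)\le2a^p.
\]

Suppose that $B=c_0$. Let $g_n=\min\{2^n\lVert v_n\rVert,a_n/(1+2^{-n})\}$. Then $g_n\le a_n$, and~\eqref{trunc} is clear. The definition of $g_n$ is equivalent to
\[
a_n=\max\{g_n,a_{n+1}\}+2^{-n}g_n.
\]
Given a nonnegative $g\in c_0$, this recursion has at most one solution tending to $0$, because its right-hand side is $1$-Lipschitz in $a_{n+1}$. Such a solution is
\[
a_n=\sup_{k\ge n}\Bigl(g_k+\sum_{j=n}^k2^{-j}g_j\Bigr)\le2\sup_{k\ge n}g_k,
\]
and it depends continuously on $g$. So $\Gamma_0$ is again a homeomorphism.
\end{proof}

The last lemma expresses the convergence of a sequence by countably many summability conditions. For a sequence $z$ in $E$ with $z_0=0$ and for $i\in\N$, let $(c_j^i)_{j\ge0}$ be the $2^{-i}$-follower of $z$ with $c_0^i=0$, and let $p_j^i$ be its steps.

\begin{lemma}\label{cert}
There is a homeomorphism
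\[
W(E)\times(l^1_+)^\N\to E^\N\times(l^1_+)^\N,\qquad(z,\beta)\mapsto(w,t),
\]
such that $\beta_j^i\le t_j^i\le\beta_j^i+p_j^i$, and such that $w_j$ and $t_j^i$ depend only on $\beta$ and $z_0,\dots,z_j$.
\end{lemma}

\begin{proof}
Set $t_j^i=\beta_j^i+p_j^i$ for $i\le j$ and $t_j^i=\beta_j^i$ for $i>j$. Let $\mu_j$ be the Minkowski functional of
\[
U_j=\{v\in E:\lVert z_{j-1}+v-c_{j-1}^i\rVert<2^{-i}+t_j^i\text{ for }1\le i\le j\}.
\]
This is a finite intersection of open balls containing $0$. Hence $\mu_j(v)$ is jointly continuous in $v$, $z_0,\dots,z_{j-1}$ and the positive numbers $t_j^i$. The condition $z_j-z_{j-1}\in U_j$ says precisely that $p_j^i<t_j^i$ for all $i\le j$. So we can define
\[
w_j=\frac{z_j-z_{j-1}}{1-\mu_j(z_j-z_{j-1})}.
\]
Conversely, given any $w\in E^\N$ and any positive numbers $t_j^i$, we recover $z$ recursively from $z_j=z_{j-1}+w_j/(1+\mu_j(w_j))$, and then we recover positive numbers $\beta_j^i$. Thus, on arbitrary sequences, we have a bijection which is coordinatewise continuous in both directions. By Lemma~\ref{fol},
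\begin{align*}
\textstyle\sum_{j>J}t_j^i&\le\textstyle4\osc_Jz+\sum_{j>J}\beta_j^i&&\text{if }\osc_Jz\le2^{-i-2},\\
\osc_Jz&\le\textstyle2^{1-i}+\sum_{j>J}t_j^i&&\text{if }J\ge i.
\end{align*}
Together with $\beta_j^i\le t_j^i$ and the tail criterion, these inequalities show that the bijection restricts to the required homeomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{chart}]
Apply Lemma~\ref{local} with $I$ the disjoint union of two copies of $\N$, and with the weights $\eta4^{-i-1}$ on each copy. By (T2), there is a homeomorphism $\kappa\colon E\to V$. Let $\cA=\cA_0\times(l^1_+)^\N\times(\Sigma^\N)^\N$. For $a=(a_0,\beta,\theta)\in\cA$ and $z\in W(E)$, let $(w,t)$ correspond to $(z,\beta)$ by Lemma~\ref{cert}, and set
\[
\Lambda(a,z)=H\bigl(a_0,(\kappa(w_j))_{j\in\N},(\Gamma(t^i,\theta^i))_{i\in\N}\bigr).
\]
This is a composition of homeomorphisms. The weights have sum less than $\eta$, which gives~\eqref{P1}.

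Let $\rho=\osc_Jz$, and let $(\tilde w,\tilde t)$ correspond to $(z^{[J]},\beta)$. Then $(\tilde w,\tilde t)$ agrees with $(w,t)$ for $j\le J$, and $\tilde t_j^i=\beta_j^i$ for $j>J$. We have
\[
\min\{1,\lVert\Gamma(t^i,\theta^i)-\Gamma(\tilde t^i,\theta^i)\rVert\}\le2^{i+2}\rho+b_{i,J},
\]
where $b_{i,J}=\min\{1,4\sum_{j>J}\beta_j^i+2^{2-J}\}$. Indeed, this is trivial for $\rho>2^{-i-2}$, and otherwise it follows from Lemmas~\ref{fol} and~\ref{tails}. Since $\sum_i4^{-i-1}2^{i+2}=1$, we obtain~\eqref{P2} with $\varepsilon_J(a)=\eta4^{-J}+\eta\sum_i4^{-i}b_{i,J}$. These functions tend to $0$ uniformly on compact sets.
\end{proof}

\section{Nonautonomous dynamics}
\subsection{Setup}
Let $X$ be a separable Banach space and let $(A_n)_{n\in\Z}$ be operators on $X$ with $N:=\sup_n\lVert A_n\rVert<\infty$. We assume that there are closed subspaces $E$ and $Y$ such that
\begin{equation}\label{H}
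X=E\oplus Y,\qquad Y\text{ is isomorphic to }B,\qquad L(l^\infty(E))=l^\infty(X).
\end{equation}
No invariance of $E$ or $Y$ is required. The last condition says that pseudotrajectories can be shadowed using only corrections in $E$. We consider maps $f_n\colon X\to X$ such that, for some $c,\delta>0$,
\begin{equation}\label{f}
\Lip(f_n)\le c\quad\text{and}\quad\lVert f_n\rVert_{\sup}\le\delta,\quad n\in\Z.
\end{equation}

\begin{theorem}\label{nonaut}
Assume~\eqref{H}. There are $c,K>0$ such that, for every $\delta>0$ and all maps $f_n$ satisfying~\eqref{f}, there is a homeomorphism $\cH\colon x\mapsto x'$ of $X^\Z$ with
\begin{equation}\label{conj}
(Lx')_n-f_n(x_n')=(Lx)_n\quad\text{and}\quad\lVert x_n'-x_n\rVert\le K\delta,\quad n\in\Z.
\end{equation}
If $A_n$ and $f_n$ do not depend on $n$, then $\cH$ commutes with the shift.
\end{theorem}

\begin{proof}
Take $\alpha$ and $M\ge1$ as in Lemma~\ref{green}. For $m\in\Z$, let $Z_m$ be the Banach space of all $u\in E^\Z$ such that $(Lu)_n=0$ for $n\ne m$ and $\lVert u\rVert:=\sup_ne^{\alpha\lvert n-m\rvert}\lVert u_n\rVert<\infty$. By (T1), Proposition~\ref{lift} applies to the operator $Z_m\ni u\mapsto(Lu)_m\in X$ with the constant $2M$. Denote the resulting maps by $\Phi_j^m$. In the autonomous case we take $\Phi_j^m$ to be the shift of $\Phi_j^0$. Set
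\[
C_1=2CM\sum_{n\in\Z}e^{-\alpha\lvert n\rvert},\qquad c=\frac{1}{8C_1},\qquad\eta=\frac{\min\{\delta,2c\}}{1+N}.
\]
By~\eqref{H} we have $X=E+A_0E$, so $E$ is infinite dimensional. Let $\Lambda$ be given by Proposition~\ref{chart}. Then
\[
(e,a,z)\mapsto e+\lim_jz_j+\Lambda(a,z)
\]
is a homeomorphism $E\times\cA\times W(E)\to X$. We write $(e_n,a_n,z_n)$ for the coordinates of $x_n$, where $z_n=(z_{n,j})_{j\ge0}$. The point $x_n'$ will have coordinates $(e_n,a_n,z_n')$.

\emph{The change of variables.} For the moment, let $z_n$ and $z_n'$ be arbitrary sequences in $E$ starting at $0$, not necessarily convergent. For $n,m\in\Z$ and $j\ge0$, define
\begin{align*}
x'_{n,j}&=e_n+z'_{n,j}+\Lambda\bigl(a_n,(z_n')^{[j]}\bigr),\\
d_{n,j}&=\Lambda\bigl(a_n,(z_n')^{[j]}\bigr)-\Lambda\bigl(a_n,z_n^{[j]}\bigr),\\
\zeta_{n,j}&=f_n(x'_{n,j})-d_{n+1,j}+A_nd_{n,j},\\
\xi_{m,j}&=2\delta\,\Phi_j^m\Bigl(\frac{\zeta_{m,0}}{2\delta},\dots,\frac{\zeta_{m,j}}{2\delta}\Bigr)\in Z_m,\\
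u_{n,j}&=\sum_{m\in\Z}(\xi_{m,j})_n\in E.
\end{align*}
By~\eqref{P1}, $\lVert d_{n,j}\rVert\le\eta$ and $\lVert\zeta_{n,j}\rVert\le2\delta$. By Proposition~\ref{lift}, the last series converges uniformly, and
\begin{equation}\label{u}
\lVert u_{n,j}\rVert\le2C_1\delta,\qquad u_{n+1,j}-A_nu_{n,j}=\zeta_{n,j}.
\end{equation}
We impose the equations
\begin{equation}\label{tri}
z'_{n,j+1}-z_{n,j+1}=u_{n,j},\quad n\in\Z,\ j\ge0.
\end{equation}
The right-hand side is a continuous function of the $e_m$, the $a_m$, and the terms $z_{m,i}$, $z'_{m,i}$ with $i\le j$. Hence, by induction on $j$, the system~\eqref{tri} determines $z'$ from $(e,a,z)$ and also determines $z$ from $(e,a,z')$. Both maps are coordinatewise continuous.

\emph{Convergence and continuity.} Consider a family of solutions of~\eqref{tri} for which either $(e,a,z)$ or $(e,a,z')$ ranges in a compact subset of $(E\times\cA\times W(E))^\Z$. If $s=(s_{n,j})$ is one of the arrays above, put
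\[
\Omega(s)=\sup_{n\in\Z}\,\limsup_{J\to\infty}\,\sup\,\osc_J(s_{n,j})_{j\ge0},
\]
where the inner supremum is over the family. One of $\Omega(z)$ and $\Omega(z')$ is zero, so~\eqref{tri} gives $\Omega(z)+\Omega(z')\le\Omega(u)$. Applying~\eqref{P2} to the stopped sequences $z_n^{[j]}$ and $(z_n')^{[j]}$, $j\ge J$, we obtain
\[
\Omega(d)\le\eta\,\Omega(u)\quad\text{and}\quad\Omega(x')\le(1+\eta)\Omega(u).
\]
Therefore
\[
\Omega(\zeta)\le\bigl(c(1+\eta)+(1+N)\eta\bigr)\Omega(u)\le4c\,\Omega(u).
\]
On the other hand, Proposition~\ref{lift} gives
\[
\osc_J(u_{n,j})_j\le2CM\sum_{m\in\Z}e^{-\alpha\lvert n-m\rvert}\bigl(\osc_J(\zeta_{m,j})_j+2\delta\cdot20^{-J}\bigr).
\]
The oscillations on the right are at most $4\delta$, so dominated convergence yields $\Omega(u)\le C_1\Omega(\zeta)\le\Omega(u)/2$. Since $\Omega(u)$ is finite by~\eqref{u}, it is zero. Consequently $\Omega(z)=\Omega(z')=0$.

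Applied to a single solution, this shows that all $z_n$ converge if and only if all $z_n'$ converge. So~\eqref{tri} defines a bijection $\cH\colon x\mapsto x'$ of $X^\Z$. Applied to a convergent sequence in $X^\Z$ together with its limit, it shows by the tail criterion that $\cH$ and $\cH^{-1}$ are continuous.

\emph{The conjugacy equation.} As $j\to\infty$, we have $x'_{n,j}\to x_n'$ and $u_{n,j}+d_{n,j}\to x_n'-x_n$. By~\eqref{u},
\[
(u_{n+1,j}+d_{n+1,j})-A_n(u_{n,j}+d_{n,j})=f_n(x'_{n,j}).
\]
Passing to the limit, we get~\eqref{conj} with $K=2C_1+1$. In the autonomous case, every step of the construction commutes with the shift in $n$.
\end{proof}

\begin{corollary}\label{GH}
In Theorem~\ref{nonaut}, assume in addition that all $A_n$ and $A_n+f_n$ are homeomorphisms. Then there are homeomorphisms $h_m\colon X\to X$ such that
\[
h_{m+1}\circ(A_m+f_m)=A_m\circ h_m\quad\text{and}\quad\lVert h_m-\Id\rVert_{\sup}\le K\delta,\quad m\in\Z.
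\]
If $A_m$ and $f_m$ do not depend on $m$, then neither does $h_m$.
\end{corollary}

\begin{proof}
By~\eqref{conj}, $\cH^{-1}$ maps the set of trajectories of $(A_n+f_n)_n$ homeomorphically onto the set of trajectories of $(A_n)_n$. Evaluation at time $m$ identifies each of these sets homeomorphically with $X$. Let $h_m$ be the induced map.
\end{proof}

\section{Main result}
\subsection{Setup}\label{sec:setup}
We now assume that $X$ is isomorphic to one of the following spaces:
\begin{enumerate}
\item[(a)] a closed subspace of an $l^p$-sum ($1<p<\infty$) or of a $c_0$-sum of a sequence of finite dimensional spaces;
\item[(b)] a closed subspace of $L^p[0,1]$, where $2<p<\infty$;
\item[(c)] the space $l^1$.
\end{enumerate}
Case (a) includes $l^p$, $c_0$ and $L^2[0,1]$. The complex versions of all these spaces, regarded as real spaces, are again on the list.

\begin{theorem}\label{main}
Every invertible operator $T$ on $X$ with the shadowing property is strongly structurally stable. More precisely, there are $c,K>0$ such that, for every $\delta>0$ and all maps $f_m$ satisfying~\eqref{f}, there are homeomorphisms $h_m\colon X\to X$ with
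\[
h_{m+1}\circ(T+f_m)=T\circ h_m\quad\text{and}\quad\lVert h_m-\Id\rVert_{\sup}\le K\delta,\quad m\in\Z.
\]
If $f_m$ does not depend on $m$, then neither does $h_m$.
\end{theorem}

We will show that either $T$ has a linear Green operator or~\eqref{H} holds. Let $X_\C$ be the complexification of $X$ and let $\T$ be the unit circle. For $\lambda\in\T$, put $K_\lambda=\Ker(\lambda-T)\subset X_\C$. Apply Lemma~\ref{green} with $E=X$ and $m=0$ to the real and imaginary parts of $v\in X_\C$. The resulting sequence $u$ satisfies $(\lambda-T)\sum_n\lambda^{-n}u_n=v$. Thus $\lambda-T$ is surjective for all $\lambda\in\T$. Since the index of semi-Fredholm operators is locally constant, either all $K_\lambda$ are finite dimensional or all are infinite dimensional.

\subsection{Homoclinic trajectories}
In cases (a) and (b), let $\cK$ be the Banach space of all $k\in X^\Z$ such that $Lk=0$ and $(e^{\alpha\lvert n\rvert/2}\lVert k_n\rVert)_n$ belongs to $l^p(\Z)$, or to $c_0(\Z)$ in the case of a $c_0$-sum. Then $\cK$ is a space of the same type (a) or (b) as $X$. In particular, its dual is separable. The real-linear operators
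\[
e_\lambda\colon\cK\to X_\C,\qquad e_\lambda k=\sum_{n\in\Z}\lambda^{-n}k_n,
\]
take values in $K_\lambda$ and depend smoothly on $\lambda\in\T$ in the operator norm.

Given $x\in K_\lambda$, take $u$ as above for $v=x$, and put $k_n=\delta_{n0}x-u_{n+1}+\lambda u_n$. Then $Lk=0$ and $\sum_n\lambda^{-n}k_n=x$. Taking real and imaginary parts, we find a constant $C_2$ such that every $x\in K_\lambda$ can be written as
\begin{equation}\label{onto}
x=e_\lambda k'+\mathrm{i}\,e_\lambda k'',\quad\text{with }\lVert k'\rVert,\lVert k''\rVert\le C_2\lVert x\rVert.
\end{equation}

\begin{lemma}\label{UL}
In cases (a) and (b), suppose that the spaces $K_\lambda$ are infinite dimensional. Then $B$ can be chosen so that:
\begin{enumerate}
\item every weakly null sequence in $\cK$ has a subsequence which is the image of the unit vector basis under a bounded operator $B\to\cK$;
\item for each $\lambda\in\T$, some bounded operator $X_\C\to B_\C$ is not compact on $K_\lambda$.
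\end{enumerate}
\end{lemma}

\begin{proof}
Call a sequence \emph{almost disjoint} if it differs from a disjointly supported sequence by an absolutely summable one. In case (a), let $B$ be the space defining the sum. By the gliding hump argument, every weakly null sequence has an almost disjoint subsequence. This gives (1). For (2), take a normalized almost disjoint sequence in $K_\lambda$, and use as coordinates of the operator the disjointly supported norming functionals of the nearby disjoint sequence.

In case (b) we follow the method of Kadec and Pe\l czy\'nski~\cite{KP}. Recall that a bounded sequence in an $L^p$ space which tends to $0$ almost everywhere has an almost disjoint subsequence. Let $\iota\colon L^p\to L^2$ be the inclusion of the complex spaces, and let $\mathcal T$ be the set of $\lambda\in\T$ for which $\iota$ is compact on $K_\lambda$. We claim that $\mathcal T$ is empty or equal to $\T$.

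By~\eqref{onto}, $\lambda\in\mathcal T$ if and only if $\iota e_\lambda$ is compact. So $\mathcal T$ is closed. To see that it is open, let $\mu\in\mathcal T$ and choose $\varepsilon>0$ with
\[
\gamma:=2^{1/p}(1+2\varepsilon)+5\varepsilon<\sqrt2.
\]
By~\eqref{onto}, for $\lambda$ close to $\mu$ the unit ball of $K_\lambda$ lies within distance less than $\varepsilon$ of $K_\mu$. Let $(x_i)$ be weakly null in this ball. Approximate $x_i$ in $K_\mu$, pass to a subsequence and subtract the weak limit. This gives a weakly null sequence $(y_i)$ in $K_\mu$ with $\lVert x_i-y_i\rVert\le2\varepsilon$. Since $\iota y_i\to0$, we may assume that $(y_i)$ is almost disjoint. Along a further subsequence,
\[
\lVert x_{2i}+x_{2i+1}\rVert\le\gamma\quad\text{and}\quad\langle\iota x_{2i},\iota x_{2i+1}\rangle\to0.
\]
Let $b$ be the supremum of $\liminf_i\lVert\iota x_i\rVert$ over all weakly null sequences in the unit ball of $K_\lambda$. The sequences $(x_{2i}+x_{2i+1})/\gamma$ show that $b\ge\sqrt2\,b/\gamma$. Hence $b=0$ and $\lambda\in\mathcal T$. This proves the claim.

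If $\mathcal T$ is empty, take $B=l^2$. Then $\iota$ gives (2). A weakly null sequence in $L^p$ has a subsequence which is a summable perturbation of a block sequence of the Haar basis. Since this basis is unconditional and $L^p$ has type $2$ (see~\cite{AK}), we get (1).

If $\mathcal T=\T$, take $B=l^p$. If $(k^i)$ is weakly null in $\cK$, then $\iota e_\lambda k^i\to0$ boundedly for every $\lambda$. Taking Fourier coefficients, we get $\iota k_n^i\to0$ for every $n$. So $(k^i)$ has an almost disjoint subsequence as a sequence of functions on $\Z\times[0,1]$. Weakly null sequences in $K_\lambda$ also have almost disjoint subsequences. Now (1) and (2) follow as in case (a).
\end{proof}

\begin{proposition}\label{split}
Under the assumptions of Lemma~\ref{UL}, condition~\eqref{H} holds.
\end{proposition}

\begin{proof}
Fix $\mu\in\T$ and let $S\colon X_\C\to B_\C$ be noncompact on $K_\mu$. By~\eqref{onto}, $Se_\mu$ is not compact. As $\cK^*$ is separable, there is a weakly null sequence $(k^i)$ in $\cK$ with $\lVert Se_\mu k^i\rVert\ge1$. After passing to a subsequence, we may assume that $(k^i)$ is as in Lemma~\ref{UL}(1), and that there are disjointly supported functionals on $B_\C$ of norm at most $2$, the $i$-th of which equals $1$ at $Se_\mu k^i$. Composing them with $S$, we obtain functionals $\phi_i$ on $X_\C$ such that $x\mapsto(\phi_i(x))_i$ is bounded from $X_\C$ to $B_\C$. By continuity of $e_\lambda$, there is an open arc around $\mu$ on which
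\[
\lvert\phi_i(e_\lambda k^i)-1\rvert<1/4\quad\text{for all }i.
\]
All these properties pass to subsequences.

Cover $\T$ by finitely many such arcs $I_1,\dots,I_q$, with sequences $(k^{s,i})_i$ and $(\phi_{s,i})_i$, $1\le s\le q$. For a fixed functional $\phi$ and a fixed $k\in\cK$, both $\phi(e_\lambda k^{s,i})$ and $\phi_{s,i}(e_\lambda k)$ tend to $0$ as $i\to\infty$. The convergence is uniform in $\lambda$ by equicontinuity. Selecting terms from the $q$ sequences in turn, we can therefore arrange that
\[
\sum_{(s,i)\ne(s',i')}\,\sup_{\lambda\in\T}\lvert\phi_{s,i}(e_\lambda k^{s',i'})\rvert<1/4.
\]
Define $R_s\colon X_\C\to B_\C$ and $\Theta(\lambda)\colon B_\C\to X_\C$ by
\[
R_sx=(\phi_{s,i}(x))_i,\qquad\Theta(\lambda)y=\sum_{i}\sum_{s=1}^qy_i\,e_\lambda k^{s,i}.
\]
Then $\Theta$ is smooth, the range of $\Theta(\lambda)$ lies in $K_\lambda$, and $\lVert R_s\Theta(\lambda)-\Id\rVert\le1/2$ for $\lambda\in I_s$.

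Approximate a partition of unity subordinate to the arcs $I_s$ uniformly by trigonometric polynomials $P_s$, and put $R=\sum_sR_sP_s(T)$. Since $P_s(T)\Theta(\lambda)=P_s(\lambda)\Theta(\lambda)$, a good enough approximation gives
\[
\lVert R\Theta(\lambda)-\Id\rVert\le2/3,\quad\lambda\in\T.
\]
The operator $\Theta(\bar\lambda)$ is the complex conjugate of $\Theta(\lambda)$. Hence the conjugate of $R$ satisfies the same estimate, and by averaging we may assume that $R$ is real. Expand the smooth function
\[
\Theta(\lambda)(R\Theta(\lambda))^{-1}=\sum_{n\in\Z}\lambda^{-n}U_n.
\]
The $U_n$ are real operators $B\to X$ with $\sum_n\lVert U_n\rVert<\infty$, $U_{n+1}=TU_n$ and $RU_n=\delta_{n0}\Id$. Set $E=\Ker R\subset X$ and $Y=U_0B$. Then $X=E\oplus Y$ and $Y$ is isomorphic to $B$. Finally, given $v\in l^\infty(X)$, choose $x\in l^\infty(X)$ with $Lx=v$. The sequence
\[
\tilde x_n=x_n-\sum_{m\in\Z}U_{n-m}Rx_m
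\]
belongs to $l^\infty(E)$ and satisfies $L\tilde x=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We take $c<\lVert T^{-1}\rVert^{-1}$, so that each $T+f_m$ is a homeomorphism. In cases (a) and (b) with infinite dimensional $K_\lambda$, the theorem follows from Proposition~\ref{split} and Corollary~\ref{GH}.

The remaining cases are essentially contained in~\cite{MNST}, and we include the short argument. Either $K_\lambda$ is finite dimensional, or $X_\C$ is isomorphic to complex $l^1$, which has the lifting property. So each surjection $\lambda-T$, $\lambda\in\T$, has a bounded linear right inverse. Gluing finitely many of these by a smooth partition of unity, we get a smooth $S(\lambda)$ with $\lVert(\lambda-T)S(\lambda)-\Id\rVert\le1/2$. Let $G_n$ be the real part of the coefficient of $\lambda^{-n}$ in $S(\lambda)((\lambda-T)S(\lambda))^{-1}$. Then $K:=\sum_n\lVert G_n\rVert<\infty$ and $G_{n+1}-TG_n=\delta_{n0}\Id$.

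Assume that $cK<1$. The formula
\[
x_n=x_n'-\sum_{m\in\Z}G_{n-m}f_m(x_m')
\]
defines a continuous map $x'\mapsto x$ of $X^\Z$. By the contraction principle, applied to $x'-x\in l^\infty(X)$, it is bijective. Its inverse is the uniform limit of the Picard iterates, each of which is continuous. This inverse satisfies~\eqref{conj} and commutes with the shift if $f_m$ does not depend on $m$. We conclude as in the proof of Corollary~\ref{GH}.
\end{proof}

\section{Applications}

\subsection{A characterization of strong structural stability}
Theorem~\ref{main} supplies the missing implication in the following statement.

\begin{corollary}\label{char}
Let $X$ be a complex Banach space as in Subsection~\ref{sec:setup}. For an invertible operator $T$ on $X$, the following are equivalent:
\begin{enumerate}
\item $T$ is strongly structurally stable;
\item $T$ has the shadowing property;
\item $\lambda-T$ is surjective for every $\lambda\in\T$.
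\end{enumerate}
\end{corollary}

\begin{proof}
On any complex Banach space, (1) implies (2) by~\cite[Theorem 3.1]{MNST}, and (2) is equivalent to (3) by~\cite[Theorem 2.2]{DP1}. By Theorem~\ref{main}, (2) implies (1).
\end{proof}

Following~\cite{MNST}, $T$ is \emph{pseudo-hyperbolic} if there is a bounded operator $P$ such that $\lVert T^nP\rVert$ and $\lVert T^{-n}(\Id-P)\rVert$ decay exponentially as $n\to+\infty$. This includes generalized hyperbolicity, and it is the hypothesis under which strong structural stability is proved there. It turns out not to be necessary.

\begin{corollary}\label{ex}
For every $1<p<\infty$, $p\ne2$, there is a strongly structurally stable operator on $l^p$ which is not pseudo-hyperbolic, and hence not generalized hyperbolic.
\end{corollary}

\begin{proof}
By~\cite[Theorem 3.9]{MNST}, there is an invertible operator on $l^p$ with the shadowing property which is not pseudo-hyperbolic. Apply Theorem~\ref{main}.
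\end{proof}

Tikhomirov~\cite{Ti} asks whether a diffeomorphism of a Banach space which is structurally stable under uniformly $C^1$-small perturbations must be generalized hyperbolic. Corollary~\ref{ex} shows that on $l^p$, $1<p<\infty$, $p\ne2$, this already fails for linear maps.

\subsection{Grobman--Hartman's theorem}
We finish with the local form of our result.

\begin{corollary}
Let $X$ be as in Subsection~\ref{sec:setup}, and let $F$ be a $C^1$ map from a neighborhood of $0\in X$ into $X$ with $F(0)=0$. Assume that $T=DF(0)$ is invertible and has the shadowing property. Then there is a homeomorphism $h$ of $X$ such that $h(0)=0$ and $h\circ F=T\circ h$ near $0$.
\end{corollary}

\begin{proof}
Let $\pi_r$ be the radial retraction onto the closed ball of radius $r$ around $0$. It is $2$-Lipschitz. For small $r$, the map $f=(F-T)\circ\pi_r$ is bounded and $\Lip(f)\le c$. Theorem~\ref{main} gives a homeomorphism $\tilde h$ with $\tilde h\circ(T+f)=T\circ\tilde h$. Since $\tilde h(0)$ is fixed by $T$, the map $h=\tilde h-\tilde h(0)$ has the required properties.
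\end{proof}

\end{document}
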